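\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{corollary}[theorem]{Corollary}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\p{\partial}
\def\I{\mathcal I}
\def\C{\mathbb C}
\def\R{\mathbb R}
\begin{document}
\title[Integrable Einstein metrics]{Integrable geodesic flows of Einstein metrics\\ with a conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider four-dimensional vacuum space-times with nonzero cosmological constant and nonzero mass which are analytic up to the standard conformal infinity.
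We prove that the geodesic flow is completely integrable by Killing tensors only for the Kerr--de Sitter and Kerr--anti-de Sitter metrics.
The valences are arbitrary and no symmetry is assumed.
In every even dimension we show that the integrable Einstein metrics with a given conformally flat infinity lie in a finite dimensional family.
\end{abstract}
\maketitle

\section{Introduction}
The Kerr metric and its analogues with a cosmological constant $\Lambda$ have completely integrable geodesic flows, thanks to the quadratic integral of Carter \cite{C}.
Brink \cite{B} asked whether other stationary axisymmetric vacuum metrics have a fourth integral, possibly a Killing tensor of higher valence.
Markakis \cite{M} examined the Newtonian problem in degrees two and four, and he states the conjecture that the only integrable cases are the Kerr and Kerr--de Sitter metrics.

The results on this question known to us restrict the valence or the metric.
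For $\Lambda\ne0$, Carter \cite{C} assumes separation of variables, and the uniqueness theorems of \cite{HOY} and \cite{KFK} assume a closed conformal Killing--Yano tensor.
The characterization at infinity in \cite{MPSS} starts from a Killing field aligned with the Weyl tensor.
For $\Lambda=0$, static axisymmetric metrics are treated in valence two by \cite{K} and in valence three by \cite{V1}, and particular metrics are treated in \cite{KM}, \cite{V2} and \cite{MPS}.

In another context, Oshima \cite{O} showed that one operator with regular singularities along a boundary governs all the operators commuting with it.
These operators are determined by their \emph{symbols} $\sigma_*$ on the boundary.
When $\Lambda\ne0$, the geodesic Hamiltonian has a regular singularity along the conformal infinity.
A Killing tensor of any valence is therefore determined by its boundary symbol, and can be studied through the leading terms of that symbol.

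In this paper we use this idea to prove the conjecture for $\Lambda\ne0$ and polynomial integrals, and we remove the assumptions of stationarity and axisymmetry.
\emph{If a vacuum space-time with $\Lambda\neq0$ is analytic up to the standard infinity $\R\times S^2$, has nonzero mass, and has a geodesic flow completely integrable by Killing tensors, then it is Kerr--(anti-)de Sitter near infinity} (Theorem~\ref{thm:main}).
In particular the two Killing fields are a consequence of integrability.

In \S\ref{sec:sym} we adapt the symbol map of \cite{O} to Killing tensors.
In \S\ref{sec:lead} we take leading terms along the null geodesics of the boundary, in the spirit of the Penrose limit.
A Poincar\'e--Melnikov integral and an argument of Ziglin \cite{Z} then confine the boundary data to a finite dimensional family (Theorem~\ref{thm:finite}).
This part is valid in every even dimension and every signature.

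In \S\ref{sec:cyl} we find the members of this family on $\R\times S^2$.
They have one parameter more than the Kerr--(anti-)de Sitter data.
In \S\ref{sec:res} we remove this parameter by studying a resonance of the monodromy at infinity.
The main theorem is in \S\ref{sec:main}.

\section{Killing tensors with regular singularities}\label{sec:sym}
Let $n\ge3$ be odd and let $\I$ be a connected real analytic manifold of dimension $n$.

\begin{definition}
An \emph{Einstein end} is the germ along $\{0\}\times\I$ of a metric
\begin{equation}\label{eq:g}
 g=x^{-2}(dx^2+\gamma_x)\quad(x>0),\qquad \operatorname{Ric}(g)=-ng,
\end{equation}
where the metrics $\gamma_x$ on $\I$ are jointly real analytic up to $x=0$.
The signature is arbitrary, and we always assume that $\gamma=\gamma_0$ is conformally flat.
\end{definition}

A constant factor in $g$ does not affect geodesics, so \eqref{eq:g} covers both signs of $\Lambda$.
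For $\Lambda>0$ the factor is negative and $\gamma$ is negative definite.
We use the following known facts.

\smallskip
(F1) (\cite[Chapter 4]{FG})
Every analytic metric in the conformal class of $\gamma$ occurs in a normal form \eqref{eq:g} of $g$.
Let $T$ be the coefficient of $x^n$ in $\gamma_x$, with its indices raised.
It is trace-free and divergence-free, and it is multiplied by $\Omega^{-n-2}$ when $\gamma$ is multiplied by $\Omega^2$.
The pair $(\gamma,T)$ determines $g$.
The coefficient of $x^w$ in $\gamma_x$ is a universal polynomial of weight $w$ in the curvature of $\gamma$, the tensor $T$ and their covariant derivatives.
Here a derivative, the curvature and $T$ have weights $1$, $2$ and $n$.
Changing the sign of $T$ amounts to changing the sign of $x$.

(F2) (\cite{E}, \cite{EL})
A trace-free conformal Killing tensor of a flat metric is the trace-free part of a polynomial in conformal Killing fields.
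A function $W$ whose third derivative vanishes along all complex null lines has the form
\begin{equation}\label{eq:W}
 W=w_0+w_1\cdot y+\mathsf W(y,y)+|y|^2\,w_3\cdot y+w_4|y|^4 .
\end{equation}
Equivalently, $W$ is a quadratic form on $\R^{n+2}$ restricted to the light cone of the conformal model, and it is multiplied by $\Omega^2$ when $\gamma$ is.
We call such a $W$ a \emph{quadratic density}.

(F3) (\cite{W})
The Killing tensors of a given valence are analytic and form a finite dimensional space.

\smallskip
Let $(y,p)$ be canonical coordinates of $T^*\I$ and put
\[
 \xi=xp_x,\quad \mathcal A=\gamma_x^{-1}(p,p),\quad A=\gamma^{-1}(p,p),\quad B=T(p,p).
\]
Our signs are $\{\xi,x\}=x$ and $\{p_i,y^j\}=\delta_i^j$.
The geodesic Hamiltonian is
\[
 H=\xi^2+x^2\mathcal A .
\]
By a \emph{Killing tensor} we mean any polynomial in the momenta, possibly complex and inhomogeneous, which Poisson commutes with $H$.
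The end is \emph{integrable} if there are Killing tensors $K^1,\dots,K^n$ in involution such that $H,K^1,\dots,K^n$ are functionally independent.

The next statement is a counterpart of \cite[Theorem~2.2 and Corollary~2.3]{O}.

\begin{theorem}\label{thm:sym}
{\rm i)} The coefficients of a Killing tensor $K$, written as a polynomial in $(\xi,p)$, are analytic up to $x=0$.

{\rm ii)} The map $\sigma_*(K)=K|_{x=0}$ is an injective Poisson homomorphism, where $\xi$ is central in the target.
It preserves functional independence, and $\sigma_*(H)=\xi^2$.

{\rm iii)} If $\sigma_*(K)$ vanishes for $\xi=0$, then $K$ is divisible by $H$.
\end{theorem}
\begin{proof}
The vector field $x^{-1}\{H,\cdot\,\}=2\xi\p_x+O(x)$ is analytic, and it is transversal to $x=0$ where $\xi\ne0$.
There $K$ extends analytically along its orbits, and $K$ is the pull-back of $\sigma_*(K)$ by a submersion.
Interpolation at finitely many values of $(\xi,p)$ gives i), and ii) follows.

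A complex null geodesic with $p_x\ne0$ crosses $x=0$ transversally, and $\xi=0$ at the crossing.
In case iii), $K$ therefore vanishes on an open part of $\{H=0\}$, whose fibres are irreducible quadrics.
\end{proof}

In a flat chart let $\Gamma=\{A=0\}$ be the complex null cone.
Its fibres are irreducible, and homogeneous polynomials on a fibre correspond to trace-free tensors.

\begin{lemma}\label{lem:poly}
Let $c(y,p)$ be analytic in $y$ and polynomial in $p$.
If $\{A,\cdot\,\}^Nc=0$ on $\Gamma$ for some $N$, then $c|_\Gamma$ is polynomial in $y$.
\end{lemma}
\begin{proof}
This is a homogeneous system with constant coefficients for trace-free tensors.
Its symbol at a complex covector $\zeta\ne0$ is multiplication by $(2\zeta\cdot p)^N$ on the cone, which is injective.
By the Nullstellensatz, all derivatives of sufficiently high order of a solution vanish.
\end{proof}

\section{Leading terms along the null cone}\label{sec:lead}
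Suppose $T\not\equiv0$.
We take $\gamma$ flat in a chart and complexify.
Near a point of $\Gamma$ with $p^1\ne0$ put $u=y^1/2p^1$, so that $\{A,u\}=1$.
Complete $(A,u)$ to Darboux coordinates $(A,u,z)$.
On $\Gamma$, the $2n-2$ variables $z$ label the null lines and $u$ is an affine parameter.
Put $b(u,z)=B|_\Gamma$, which is not identically zero.

Give $x,\xi,A$ the weights $1,2,2$ and give $u,z$ the weight $0$.
A subscript in parentheses denotes the component of that weight.
By (F1),
\[
 H=H_{(4)}+H_{(n+2)}+\cdots,\qquad H_{(4)}=\xi^2+x^2A,\qquad H_{(n+2)}=-x^{n+2}b .
\]
The Poisson bracket is the sum of a part $\{\,,\}_0$ in $(x,\xi,u,A)$, which lowers the weight by two, and a part in $z$, which preserves it.
If $K=K_{(m)}+K_{(m+1)}+\cdots$ is a Killing tensor with $K_{(m)}\ne0$, then
\begin{equation}\label{eq:lead}
 \{H_{(4)},K_{(m)}\}_0=0,\qquad
 \{H_{(4)},K_{(m+n-2)}\}_0+\{H_{(n+2)},K_{(m)}\}_0=0 .
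\end{equation}
As in Theorem~\ref{thm:sym}, $K_{(m)}$ is determined by its restriction to $x=0$.
Every term of odd weight is divisible by $x$.
Hence $m=2l$ is even and
\[
 K_{(m)}|_{x=0}=\sum_{i=0}^j c_i\,A^i\xi^{l-i},\qquad c_j\ne0 .
\]
The coefficient of $\xi^{l-i}$ in $\sigma_*(K)$ is divisible by $A^i$, and $c_i$ is the restriction of the quotient to $\Gamma$.
Thus $c_i$ is polynomial in $p$.
We call $j$ the \emph{index} of $K$.

\begin{lemma}\label{lem:index}
{\rm i)} On each null line, $c_j$ is a polynomial in $u$ of degree at most $2j$.
If $j=0$, then $l$ is even.

{\rm ii)} Suppose $j>0$.
Then $c_j^{\,n+2}b^{2j}$ is constant on each null line, and on a generic null line $b^{-2/(n+2)}$ is a polynomial in $u$ of degree at most two.
\end{lemma}
\begin{proof}
Fix a generic $z$.
The flow of $H_{(4)}$ satisfies $\dot u=x^2$, $\dot A=0$ and $\dot\xi=-2x^2A$.
On the level $H_{(4)}=1$, a trajectory runs from $(x,\xi,u)=(0,1,u_1)$ to $(0,-1,u_2)$, with
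\[
 A=\frac1{u_2-u_1},\qquad x^2=\frac{4(u-u_1)(u_2-u)}{u_2-u_1}.
\]
The value of $K_{(m)}$ on it, computed at the two ends, is
\[
 \kappa(u_1,u_2)=\sum_{i\le j}\frac{c_i(u_1)}{(u_2-u_1)^i}
 =\sum_{i\le j}\frac{(-1)^{l-i}c_i(u_2)}{(u_2-u_1)^i}.
\]
So $(u_2-u_1)^j\kappa$ is a polynomial of degree at most $j$ in each variable, and it equals $c_j$ on the diagonal.
This proves i).

Let $j>0$ and integrate the second equation of \eqref{eq:lead} along the trajectory.
The first term contributes nothing, because $K_{(m+n-2)}$ has odd weight and so vanishes at both ends.
The flow of $K_{(m)}$ commutes with that of $H_{(4)}$, and it acts on the surface of trajectories as the Hamiltonian flow of $\kappa$.
Hence this flow preserves the time integral of $H_{(n+2)}$, which is a constant multiple of
\[
 J(u_1,u_2)=\int_{u_1}^{u_2}b(u)\Bigl(\frac{(u-u_1)(u_2-u)}{u_2-u_1}\Bigr)^{n/2}du .
\]
Therefore
\begin{equation}\label{eq:Jk}
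 dJ\wedge d\kappa=0 .
\end{equation}
Near the diagonal, $J$ is a nonzero constant times $(u_2-u_1)^{n/2+1}\bigl(b(u_1)+O(u_2-u_1)\bigr)$.
The lowest term of \eqref{eq:Jk} gives $jb'c_j+(\frac n2+1)bc_j'=0$.
Thus $b$ is a constant multiple of $c_j^{-(n+2)/2j}$.

Regard $c_j$ as a binary form of degree $2j$.
Then $J$ is covariant under M\"obius transformations of $u$.
It remains to show that $c_j$ has no root of multiplicity less than $j$, since $c_j$ is then the $j$-th power of a quadratic form.

Suppose there is such a root, and move it to $u=0$.
Up to a constant, $b=u^{-\mu}(1+O(u))$ with $0<\mu<\frac n2+1$.
Put $\nu=\frac n2+1-\mu>0$.
For $0<u_1<u_2$ the functions $\epsilon^{-\nu}J(\epsilon u_1,\epsilon u_2)$ converge, with their derivatives, to $u_2^\nu f(u_1/u_2)$ as $\epsilon\to0$, where
\[
 f(v)=(1-v)^{n/2+1}\int_0^1\bigl(t+v(1-t)\bigr)^{-\mu}\bigl(t(1-t)\bigr)^{n/2}dt .
\]
Since $\nu>0$, the limit $f(+0)$ is finite and positive.
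By \eqref{eq:Jk}, the function $\p_{u_1}J/\p_{u_2}J$ is rational.
So its scaling limit $f'/(\nu f-vf')$ is rational, and so is $f'/f$.
The latter has no pole at $0$, because $\log f$ is bounded there.
Hence $f$ is analytic at $0$.
But $\mu>0$, so the derivatives of high order of the integral are unbounded as $v\to+0$.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:zig}
An integrable end has a Killing tensor of positive index.
\end{lemma}
\begin{proof}
We follow the proof of Ziglin's lemma \cite{Z}.
Suppose that all indices vanish, and put
\[
 Z=\C[\xi^{2},\xi^{-2},\sigma_*(K^1),\dots,\sigma_*(K^n)].
\]
After the substitution $A=\xi a$, Lemma~\ref{lem:index} i) shows that each nonzero element of $Z$ has the form $\xi^l\bigl(c(z)+O(\xi)\bigr)$ with $l$ even.
We call $l$ its order.
The leading coefficients $c$ are polynomials on $\Gamma$ by Lemma~\ref{lem:poly}.

The bracket of two elements of $Z$ of orders $l$ and $l'$ is $\xi^{l+l'}\bigl(\{c,c'\}+O(\xi)\bigr)$.
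Hence the leading coefficients commute on the $z$-space, and their transcendence degree $r$ is at most $n-1$.
Choose $F_1,\dots,F_r\in Z$ of order $0$ whose leading coefficients form a transcendence basis.

For $F\in Z$ put $\omega_F=dF\wedge dF_1\wedge\dots\wedge dF_r$, with differentials in $(a,u,z)$.
Since $r<n$, there is an $F$ of order $0$ with $\omega_F\ne0$.
Choose it so that the order of $\omega_F$ in $\xi$, which is non-negative, is minimal.
Let $P$ be the irreducible relation among the leading coefficients of $F,F_1,\dots,F_r$.
Then $P(F,F_1,\dots,F_r)=\xi^lF'$, where $l>0$ and $F'\in Z$ has order $0$.
We have $\omega_{F'}=\xi^{-l}P_F\,\omega_F$, and the partial derivative $P_F$ has order $0$.
This contradicts the minimality.
\end{proof}

\begin{theorem}\label{thm:finite}
Suppose that $\I$ is simply connected, $T\not\equiv0$ and the end is integrable.
Then
\begin{equation}\label{eq:TWC}
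 T=W^{-(n+2)/2}\,C,
\end{equation}
where $W$ is a positive quadratic density and $C$ is a trace-free conformal Killing tensor of valence two.
In particular the integrable ends with a given conformal infinity lie in a finite dimensional family.
\end{theorem}
\begin{proof}
Take a Killing tensor of index $j>0$.
By Lemmas~\ref{lem:index} and \ref{lem:poly}, both $c_j$ and $P=c_j^{\,n+2}b^{2j}$ are polynomials on $\Gamma$, and $P$ is constant on null lines.
Hence the logarithmic derivatives of $b$ along the fibres of $\Gamma$ are rational in $(y,p)$.
These derivatives determine $T$ up to a scalar function, by linear equations with rational coefficients.
So locally $T=fC$, where $f>0$ and the components of $C$ are real polynomials in $y$ without a common factor.

Regard $C$ as a function on $\Gamma$.
Every component of its zero set projects dominantly to the $y$-space, and is therefore a component of $\{P=0\}$.
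So this zero set is a union of null lines.
On a generic null line, $C$ is then a polynomial without zeros, that is, a constant.
Thus $C$ is a conformal Killing tensor.
By Lemma~\ref{lem:index} ii) and (F2), $W=f^{-2/(n+2)}$ is a quadratic density.

Both $W$ and $C$ extend to $\I$ by the developing map, and $W^{n+2}\,T\otimes T=C\otimes C$ everywhere.
If $W$ had a zero, the tensor $C$ would vanish on a complex hypersurface.
Then $C$ would vanish on all null lines meeting this hypersurface, and hence identically.
So $W>0$ on $\I$.
\end{proof}

\section{Boundary data on the cylinder}\label{sec:cyl}
From now on $n=3$.
Let $\varepsilon=\pm1$ be the sign of $\Lambda$, and let $d\omega^2=d\theta^2+\sin^2\theta\,d\varphi^2$ be the metric of the unit sphere.

\begin{definition}\label{def:mass}
The infinity is \emph{standard} if it is conformal to the cylinder
\[
 \I=\R\times S^2,\qquad \gamma=-\varepsilon\,(\varepsilon\,dt^2+d\omega^2).
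\]
The \emph{mass} is $\int_{S^2}T^{tt}d\omega$, which does not depend on $t$ by (F1).
The end has \emph{nonzero mass} if this number is nonzero for every conformal identification of $\I$ with the cylinder.
\end{definition}

For $\Lambda>0$ all identifications give the same mass.
For $\Lambda<0$ the condition holds whenever the energy is positive in every conformal frame.

Put $E=p_t$ and $L=p_\varphi$, and let $\beta_\circ$ denote the trace-free part of a tensor $\beta$.
The Kerr--(anti-)de Sitter metric with mass parameter $m$ and rotation parameter $a$ has standard infinity, and
\begin{equation}\label{eq:kerr}
 T=\mathrm{const}\cdot m\,(1+\varepsilon a^2\sin^2\theta)^{-5/2}\bigl((E+aL)^2\bigr)_\circ
\end{equation}
with a nonzero constant (cf.~\cite{MPSS}, \cite{BLLM}).
Here $|a|<1$ if $\Lambda<0$.

\begin{proposition}\label{prop:cyl}
Suppose that an end with standard infinity and nonzero mass satisfies \eqref{eq:TWC}.
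Then for a suitable identification with the cylinder,
\begin{equation}\label{eq:beta}
 T=W^{-5/2}\beta_\circ,\quad W=1+\varepsilon\eta\sin^2\theta>0,\quad
 \beta=\lambda(E^2+\eta L^2)+\lambda'EL,
\end{equation}
with real constants $\eta$, $\lambda\ne0$ and $\lambda'$.
\end{proposition}
\begin{proof}
We first show that $W=\mathsf W(\omega,\omega)$ on the cylinder, with a positive definite form $\mathsf W$ on $\R^3$.

Let $\Lambda>0$, so that $\I$ is conformal to $\R^3\setminus\{0\}$.
The mass is the flux of the divergence-free field $T(y,\cdot\,)$ through a sphere about $0$.
If $W(0)\ne0$, then $T$ is regular at $0$ and the flux vanishes.
So $w_0=0$ in \eqref{eq:W}, and positivity gives $w_1=0$.
After an inversion the same argument gives $w_3=w_4=0$.

Let $\Lambda<0$.
Then $W$ is a quadratic form in $(\cos t,\sin t,\omega)$ which is positive on the light cone of $\R^{2,3}$.
By Finsler's lemma \cite{F}, it becomes positive definite after adding a multiple of the ambient metric.
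It can thus be diagonalized by a conformal transformation, and then $W=c\cos2t+\mathsf W(\omega,\omega)$ with $\mathsf W$ positive definite.
By (F2), the components of $C$ are trigonometric polynomials of degree at most two in $t$.
Continue the mass integral analytically along $t=\pi/4+i\tau$ with $\tau\ge0$, where $\operatorname{Re}W>0$.
If $c\ne0$, the integrand is $O(e^{-3\tau})$ and the mass vanishes.
Hence $c=0$.

In both cases $y=e^{t\sqrt\varepsilon}\omega$ is a flat coordinate, complex if $\Lambda<0$, in which $W=\mathsf W(y,y)$.
The equation $\dv T=0$ reads
\begin{equation}\label{eq:div}
 5\,C\mathsf Wy=W\dv C .
\end{equation}
The tensor $C$ has homogeneous components of degrees $0,\dots,4$ in $y$, and each of them satisfies \eqref{eq:div}.
The reflection $t\mapsto-t$ exchanges the degrees $d$ and $4-d$.

In degree $0$ we get $C\mathsf W=0$, so this component vanishes.
In degree $1$, write $\mathsf W=\operatorname{diag}(e_1,e_2,e_3)$, $C_{ij}=\sum_k q_{ijk}y_k$ and $v=\dv C$.
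The coefficient of $y_j^2$ in \eqref{eq:div} gives $5q_{ijj}=v_i$.
Summing over $j$ gives $5v=3v$, so $v=0$.
Then $e_ie_jq_{ijk}$ is symmetric in $(i,j)$ and skew in $(j,k)$, hence zero.
So $C$ is homogeneous of degree $2$.

Put $D=y\cdot p$ and $\ell=y\times p$.
On $\Gamma$ we have $D^2=-|\ell|^2$ and
\[
 p_i(2y_jD-|y|^2p_j)=\ell_i\ell_j+\delta_{ij}D^2+D(p_iy_j-y_ip_j).
\]
By (F2) it follows that $C=\bigl(E\,(h\cdot\ell)+S(\ell,\ell)\bigr)_\circ$, with a real vector $h$ and a real symmetric matrix $S$.
We have $S\ne0$ because the mass is nonzero.

Let $\Sigma=S(\ell,\ell)$, a Killing tensor of $S^2$, and let $\varsigma$ be its trace.
Then $2\dv\Sigma=-d\varsigma$.
So $\dv T=0$ says that $W$ is invariant under the rotation $h\cdot\ell$, and that
\begin{equation}\label{eq:sph}
 (3\Sigma-\varsigma)\,dW+W\,d\varsigma=0\quad\text{on }S^2 .
\end{equat}
Suppose that $S$ has three distinct eigenvalues.
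The eigenvalues $v_1,v_2$ of $\Sigma$ are then sphero-conical coordinates, with $\Sigma\,dv_1=v_2\,dv_1$ and $\Sigma\,dv_2=v_1\,dv_2$.
Equation \eqref{eq:sph} becomes
\[
 d\log W=\frac{dv_1}{v_1-2v_2}+\frac{dv_2}{v_2-2v_1},
\]
and the right hand side is not closed.

Hence $\Sigma=s_0|\ell|^2+s_1L^2$ for a suitable axis.
Now \eqref{eq:sph} shows that $W$ is a constant multiple of $s_0-s_1\sin^2\theta$, and $s_0\ne0$ because $W$ has no zeros.
If $s_1\ne0$, the vector $h$ lies along the axis.
If $s_1=0$, we choose the axis along $h$.
Since $|\ell|^2=-\varepsilon E^2$ on the null cone, we obtain \eqref{eq:beta}.
\end{proof}

The data \eqref{eq:beta} have the form \eqref{eq:kerr} exactly when $\det\beta=0$.

\section{The monodromy and its resonance}\label{sec:res}
Throughout this section $T$ is given by \eqref{eq:beta}.
We replace $\gamma$ by $\gamma/W$ and keep the notation.
The trace of $\beta$ then becomes a nonzero constant $-3\alpha$, and
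\begin{equation}\label{eq:AB}
 A=e(\theta)p_\theta^2+V,\qquad V=\gamma^{tt}E^2+\gamma^{\varphi\varphi}L^2,\qquad B=\alpha A+\beta .
\end{equation}
By (F1), the metric $g$ is invariant under $\p_t$, $\p_\varphi$ and $\iota:(t,\varphi)\mapsto(-t,-\varphi)$.
A function is called \emph{invariant} if it commutes with $E$ and $L$.

Work in a small complex open set where $A\ne0$.
On the level $H=s^2$ put $\varrho=x\sqrt{\mathcal A}$, so that $\xi^2+\varrho^2=s^2$.
Lagrange's inversion formula gives $x=\varrho e^F$ with
\[
 F=-\tfrac12\log A+\sum_{w\ge1}F_w\varrho^w,\qquad
 F_w=\tfrac1w\,[x^w]\,\mathcal A^{-w/2},
\]
where $[x^w]$ denotes the coefficient of $x^w$.
With $\xi$ as the time, $(y,p)$ follows the Hamiltonian $F$.

For small $s$, the loop $(\xi,\varrho)=(s\cos\psi,s\sin\psi)$, $0\le\psi\le2\pi$, defines a symplectic map close to the identity, which we call the \emph{monodromy}.
Its formal logarithm in $s$ has as Hamiltonian the Magnus series \cite{Ma}
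\[
 M=\oint F\,d\xi+(\text{iterated integrals of iterated brackets of }F).
\]
For a Killing tensor $K$, regard $k=\sigma_*(K)$ as a function of $(y,p)$ and $s=\xi$.
Since $K$ is analytic at $x=0$, the monodromy preserves $k$.
Hence
\begin{equation}\label{eq:kM}
 \{k,M\}=0 .
\end{equation}

\begin{lemma}\label{lem:M}
We have $M=M_1+M_3+O(s^{16})$, where $M_d$ is homogeneous of degree $d$ in $T$, and
\begin{align*}
 M_1&=\mathrm{const}\cdot s^4\,\mathcal H+O(s^5),&
 \mathcal H&=BA^{-5/2}=\alpha A^{-3/2}+\beta A^{-5/2},\\
 M_3&=\mathrm{const}\cdot s^{10}A^{-11/2}\,G+O(s^{11})
\end{align*}
with nonzero constants.
Up to a function of $(A,E,L)$,
\begin{equation}\label{eq:G}
 G=-\Delta\Bigl(\frac B3+\frac{\alpha A}6+\frac{11BV}{4A}\Bigr),\qquad
 \Delta=\gamma_{tt}\gamma_{\varphi\varphi}\det\beta .
\end{equation}
\end{lemma}
\begin{proof}
Changing the sign of $T$ changes the sign of $\varrho$ and so reverses the loop.
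Hence $M$ is odd in $T$.
The part of $F$ of degree $d$ in $T$ is $O(\varrho^{3d})$, and each integration gives a factor $s$.
So $M_d=O(s^{3d+1})$, and its leading term comes from $\oint F_{3d}\varrho^{3d}d\xi$ alone.
For odd $d$ the integral $\oint\varrho^{3d}d\xi$ is nonzero.
As $F_3=\frac12BA^{-5/2}$, we get the formula for $M_1$.

By (F1), the terms of degree $d$ in $T$ and of order $x^{3d}$ are the same as for flat $\gamma$ and constant $T$.
Regard $T$ as an endomorphism and put $\tau=\tr T^2$.
In that case the Einstein equations say that $v=(\det\gamma_x/\det\gamma)^{1/2}$ equals $1-\frac3{32}\tau x^6$, and that the trace-free part of $\gamma_x^{-1}\p_x\gamma_x$ is $3x^2T/v$.
Thus
\[
 \gamma_x^{-1}=\exp\Bigl(-x^3T+\frac\tau{16}x^6-\frac\tau{32}x^9T+\cdots\Bigr)\gamma^{-1}.
\]
Write $B_i$ for the quadratic form of $T^i$.
The relevant coefficients of $x^3$, $x^6$ and $x^9$ in $\mathcal A$ are $-B$,
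\[
 A_6=\tfrac12B_2+\tfrac1{16}\tau A\quad\text{and}\quad A_9=-\tfrac16B_3-\tfrac3{32}\tau B .
\]
The cubic part of $[x^9]\mathcal A^{-9/2}$ is $-\frac92A^{-11/2}G$, where
\[
 G=A_9+\frac{11BA_6}{2A}+\mathrm{const}\cdot\frac{B^3}{A^2}.
\]
On the $(t,\varphi)$-plane, the endomorphism $\beta$ has trace $-3\alpha$ and determinant $\Delta$.
The Cayley--Hamilton theorem gives
\begin{gather*}
 \tau=6\alpha^2-2\Delta,\qquad B_2=\alpha^2A-\alpha\beta-\Delta V,\\
 B_3=\tfrac12\tau B+\alpha(\Delta-2\alpha^2)A .
\end{gather*}
Up to functions of $(A,E,L)$, we therefore have $A_6=-\Delta(\frac12V+\frac18A)$ and $A_9=\Delta(\frac{17}{48}B-\frac16\alpha A)$.
This yields \eqref{eq:G}.
\end{proof}

By \eqref{eq:kM}, the lowest coefficient in $s$ of a symbol commutes with $\mathcal H$.
Let $k_0$ be an invariant polynomial in $p$ which commutes with $\mathcal H$.
We claim that
\begin{equation}\label{eq:Phi}
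 k_0\in\C[A,E,L].
\end{equation}
Indeed, write $k_0=\Phi+p_\theta\Psi$, where $\Phi$ and $\Psi$ are polynomials in $(A,E,L)$ with coefficients depending on $\theta$.
Since $k_0$ commutes with $A$, both $\Phi$ and $e^{-1}(A-V)\Psi^2$ are independent of $\theta$.
The latter vanishes at $A=V(\theta)$ for every $\theta$, and $V$ is not constant for $L\neq0$.
So $\Psi=0$.

\begin{lemma}\label{lem:Q}
There is an invariant polynomial $Q=A+O(s)$ with $\{Q,M_1\}=0$.
\end{lemma}
\begin{proof}
Consider the end with the same $\gamma$ and $T=0$.
It has constant curvature, and its Killing fields $J_{ab}$ are the rotations of the ambient space $\R^5$.
Let $W^{ab}$ be the quadratic form of $W$, and let $Q$ be the symbol of the Killing tensor $W^{ab}J_{ac}J_b{}^c$.
At $x=\xi=0$ we have $J_{ab}=Y_aP_b-Y_bP_a$ with $Y\cdot Y=Y\cdot P=0$.
So the symbol reduces there to $W^{ab}Y_aY_b\,P\cdot P$, and $Q=A+O(s)$ after a choice of sign.

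Suppose first that $\eta=a^2$ is small and positive and that $\beta=m(E\pm aL)^2$.
By \eqref{eq:kerr}, the end is Kerr--(anti-)de Sitter.
Let $k_m$ be the symbol of its Carter tensor, which depends analytically on $m$.
Differentiating \eqref{eq:kM} at $m=0$, we see that $k=k_m|_{m=0}$ commutes with $M_1$.
By \eqref{eq:Phi} and Theorem~\ref{thm:sym} iii), $k$ is the sum of $cQ$, a quadratic form in $(E,L)$ and a constant multiple of $s^2$.
Here $c\ne0$, since the Carter tensor is independent of $H,E,L$ also for $m=0$.
Thus $\{Q,M_1\}=0$ for these two choices of $\beta$.

As $M_1$ is linear in $T$, the identity holds for all $\lambda$ and $\lambda'$.
Its coefficients are analytic in $\eta$, so it holds for all $\eta$.
\end{proof}

\begin{lemma}\label{lem:inv}
If the end is integrable, there is an invariant Killing tensor whose symbol depends on $p_\theta$.
\end{lemma}
\begin{proof}
Suppose not.
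Applying \eqref{eq:Phi} to the successive coefficients in $s$, we see that all invariant symbols lie in $\C[E,L,s]$.
So the invariant Killing tensors have transcendence degree three.

Let a Killing tensor $K$ be a joint eigenvector of $\p_t$ and $\p_\varphi$, with eigenvalues $\chi_t$ and $\chi_\varphi$.
Then $K\cdot\iota^*K$ is invariant, so $\sigma_*(K)$ does not depend on $p_\theta$.
For its lowest coefficient $k_0$, the relation $\{\mathcal H,k_0\}=0$ reads
\[
 (3\alpha A+5\beta)\{A,k_0\}=2A\{\beta,k_0\}.
\]
Hence $A$ divides $\{A,k_0\}$, which has degree at most one in $p_\theta$.
So $\{A,k_0\}=0$.
Its part free of $p_\theta$ is $2(\chi_t\gamma^{tt}E+\chi_\varphi\gamma^{\varphi\varphi}L)k_0$, and therefore $\chi_t=\chi_\varphi=0$.

By (F3), $\p_t$ is then locally nilpotent on the algebra of Killing tensors.
The field $\p_\varphi$ acts trivially on it, as its flow is periodic.
So this algebra has transcendence degree at most four.
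Consequently $E$ is algebraic over $\C(H,K^1,K^2,K^3)$ and commutes with each $K^i$.
Then $H,K^1,K^2,K^3$ are four independent invariant Killing tensors, which is a contradiction.
\end{proof}

For fixed $(E,L)$, the frequency $d\mathcal H/dA$ vanishes at
\[
 A_*=-\frac{5\beta}{3\alpha},\qquad\text{where}\quad B=\frac25\,\alpha A_* .
\]
At such a resonance, Poincar\'e's argument shows only that an integral is critical, and a polynomial of high degree may well be critical there.
The following proof applies the argument repeatedly, so that the degree plays no role.

\begin{proposition}\label{prop:res}
If the end is integrable, then $\det\beta=0$.
\end{proposition}
\begin{proof}
Take the symbol given by Lemma~\ref{lem:inv}.
Subtract an element of $\C[E,L,s]$ and divide by a power of $s$.
By \eqref{eq:Phi} we obtain a solution of \eqref{eq:kM} of the form $k=\Phi(A)+O(s)$, where $\Phi$ is a non-constant polynomial for generic $(E,L)$.
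Fix such $(E,L)$ with $\beta\ne0$ and $L\ne0$.

We claim that $G|_{A=A_*}$ does not depend on $\theta$.
Otherwise choose $\theta_0$ where its derivative is nonzero and $V(\theta_0)\ne A_*$.
Near a point with $\theta=\theta_0$ and $A=A_*$ we can use $(\theta,Q)$ as coordinates, and we work in the ring
\[
 R=\C[[\theta-\theta_0,\,Q-A_*,\,s]].
\]
Let $N$ be the multiple of $s^{-4}M$ with $N=\mathcal H+O(s)$.
By Lemmas~\ref{lem:M} and \ref{lem:Q}, $N_\theta$ is $s^6$ times a unit of $R$.
The derivative $N_Q$ is not divisible by $s$.

The relation $k_\theta N_Q=k_QN_\theta$ therefore shows that $k'=k_Q/N_Q$ belongs to $R$.
Moreover $dk=k'\,dN$ in the variables $(\theta,Q)$, so $k'$ again commutes with $N$.
Repeating this and putting $s=0$, we find that all the functions
\[
 \Phi_i=(d/d\mathcal H)^i\Phi\qquad(i=0,1,2,\dots)
\]
are regular at $A_*$.

Put $v=A^{-1/2}$, so that $d\mathcal H/dv=v^2(3\alpha+5\beta v^2)$.
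Each $\Phi_i$ is even or odd in $v$, and is thus regular at both roots of $3\alpha+5\beta v^2$.
Hence $\Phi_i$ is a Laurent polynomial in $v$.
Its lowest exponent is exactly $-2\deg\Phi-3i$, while its highest exponent is at most $-5i$.
This is impossible for large $i$, and the claim is proved.

By \eqref{eq:G}, the claim says that
\[
 \Delta\,(3A_*+11V)
\]
does not depend on $\theta$.
This holds for generic $(E,L)$, hence for all, and we take $(E,L)=(1,0)$.
At the pole $\theta=0$ we have $\Delta=0$, so the product vanishes identically.
At the pole we also have $-3\alpha=\lambda\gamma_{tt}$, whence $3A_*+11V=26\gamma^{tt}\ne0$.
Therefore $\Delta$ vanishes near the pole, and $\det\beta=0$.
\end{proof}

\section{Integrable space-times}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $g$ be a four-dimensional Lorentzian vacuum metric with $\Lambda\ne0$ which is analytic up to a standard conformal infinity and has nonzero mass.
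Its geodesic flow near infinity is completely integrable by Killing tensors, of any valences, if and only if $g$ is a Kerr--de Sitter or Kerr--anti-de Sitter metric near infinity.
\end{theorem}
\begin{proof}
The Kerr--(anti-)de Sitter metrics are integrable by \cite{C}.
Conversely, suppose that the end is integrable.
Theorem~\ref{thm:finite} and Proposition~\ref{prop:cyl} put $T$ in the form \eqref{eq:beta}, and Proposition~\ref{prop:res} gives $\det\beta=0$.
Hence $\beta=\lambda(E+aL)^2$ with $a=\lambda'/2\lambda$ and $\eta=a^2$.
If $\Lambda<0$, then $|a|<1$ because $W>0$.
So the data are those in \eqref{eq:kerr}, and they determine $g$ by (F1).
\end{proof}

\begin{corollary}
Let $g$ be as in Theorem~\ref{thm:main}, and suppose that it is not Kerr--(anti-)de Sitter near infinity.

{\rm i)} If $g$ is stationary and axisymmetric, every Killing tensor commuting with the energy and the axial angular momentum is functionally dependent on these two integrals and $H$.

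{\rm ii)} There are no three differential operators which commute with one another and with $\Box_g$, and whose principal symbols together with $H$ are functionally independent.
\end{corollary}
\begin{proof}
In either case a counterexample would give three Killing tensors in involution which are functionally independent together with $H$.
\end{proof}

\begin{remark}
{\rm i)} Every analytic trace-free and divergence-free tensor $T$ comes from an Einstein end \cite{FG}.
For example, on the cylinder we may take $T=(E^2)_\circ+f(\cos\theta)EL$ with any real analytic function $f$.
If $f\not\equiv0$, then $T$ has three distinct eigenvalues on an open set, unlike \eqref{eq:kerr}.
For $\Lambda>0$ all these stationary axisymmetric ends have nonzero mass, so none of them is integrable.

{\rm ii)} The global hypotheses in Theorem~\ref{thm:main} cannot simply be omitted.
A flat $\gamma$ with a constant $T$ gives a Kasner-type end with $n$ commuting Killing fields, which is integrable.
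It corresponds to $W=1$ in Theorem~\ref{thm:finite}.

{\rm iii)} We make no assertion about integrals which are not polynomial in the momenta, about an infinity which is not conformally flat, or about the case $\Lambda=0$.
\end{remark}

\end{document}
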